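\documentclass[11pt,a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\defcitealias{dlmf}{DLMF}

\begin{document}

\title{Laue's constant and extremal positive definite densities in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The product of the variances of a positive definite probability density on $\R^d$ and of its adjoint density has a greatest lower bound $\Lambda_d$, which for $d=1$ is Laue's constant. We prove that $\Lambda_d/d^2$ converges to $4/\pi^2$. We also find the next term of the expansion, which is of order $d^{-2/3}$ and is given by the first zero of the Airy function, and we show that all nearly extremal densities have the same limiting radial profile.
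\end{abstract}

\section{Introduction}\label{sec:intro}

For an integer $d \ge 1$, let $\mathcal{P}_d$ be the class of continuous probability densities $f$ on $\R^d$ whose Fourier transform
\[
\hat f(\xi) = \int_{\R^d} f(x) e^{-2\pi i\langle x,\xi\rangle}dx
\]
is nonnegative. These are the \emph{positive definite densities}. They are even, they satisfy $f \le f(0)$, and $\hat f$ is integrable with integral $f(0)$. The \emph{adjoint density} $f^*$ is the probability density proportional to the characteristic function $t \mapsto \hat f(t/(2\pi))$. We put
\[
m(f) = \int_{\R^d} |x|^2 f(x)dx, \qquad \lambda(f) = m(f)\,m(f^*), \qquad \Lambda_d = \inf_{f \in \mathcal{P}_d}\lambda(f),
\]
where $|\cdot|$ is the Euclidean norm. The product $\lambda(f)$ is invariant under dilations. We call $f \in \mathcal{P}_d$ \emph{balanced} if $f(0)=1$, which can always be achieved by a dilation. In this case $\hat f$ is a balanced member of $\mathcal{P}_d$ as well, and
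\begin{equation}\label{eq:lambda}
\lambda(f) = 4\pi^2\, m(f)\, m(\hat f).
\end{equation}

The inequality $\lambda(f) \ge \Lambda_d$ is the uncertainty relation for positive definite densities. In contrast to Heisenberg's inequality, it is not the Gaussian that is extremal. The number $\Lambda_1$ is called \emph{Laue's constant}. It has been studied by \citet{Rossberg1995,Dreier1996,Gneiting1998,EhmETAL1999,LaengMorpurgo1999}, and \citet{DreierETAL2001} proved that $0.543 < \Lambda_1 < 0.85024$. Recent bounds for $d=1$ can be found in Appendix~E of \citet{Spectral2026}. Multivariate versions of the problem go back to \citet{EhmETAL1999} and \citet{DreierETAL2001}.

The order of growth of $\Lambda_d$ is easy to find. The standard normal density gives $\Lambda_d \le d^2$. A balanced density has nonnegative entropy, so the maximum entropy property of the normal law gives $m(f) \ge d/(2\pi e)$, and hence $\Lambda_d \ge d^2/e^2$. To our knowledge it has remained open whether $\Lambda_d/d^2$ converges, and what the best constant is in high dimensions. The following theorem, whose proof is completed in Section~\ref{sec:upper}, answers both questions. Throughout, $\Ai$ is the Airy function, $a_1 > a_2 > \cdots$ are its zeros, so that $a_1 = -2.3381\ldots$, and
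\[
\tau = \tau_d = (6d^2/\pi^2)^{1/3}.
\]

\begin{thm}\label{thm:main}
As $d \to \infty$,
\[
\Lambda_d = \frac{4d^2}{\pi^2}\left(1 + 4|a_1|\Big(\frac{\pi^2}{6}\Big)^{1/3} d^{-2/3} + o(d^{-2/3})\right).
\]
This expansion is attained by strictly positive radial densities with $\hat f = f$. Moreover, $\Lambda_d \ge 4\pi^{-2}d^2e^{-6/d}$ for every $d \ge 1$.
\end{thm}

In particular, $\Lambda_d/d^2 \to 4/\pi^2 = 0.405\ldots$, whereas $\Lambda_1 > 0.543$. The same expansion governs the directional form of the uncertainty relation, which compares univariate projections; see the remark at the end of Section~\ref{sec:upper}. Our methods do not give the exact value of $\Lambda_d$ in any fixed dimension.

The proof also describes the densities that come close to the infimum. Their mass lies in a thin shell around the sphere of radius $\sqrt d/\pi$, and its distribution across the shell is universal.

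\begin{thm}\label{thm:profile}
Let $f_d \in \mathcal{P}_d$ be balanced densities, not necessarily radial, such that $\lambda(f_d)/\Lambda_d = 1 + o(d^{-2/3})$. If $X_d$ has density $f_d$, then
\[
\tau_d \log\frac{\sqrt d}{\pi|X_d|}
\]
converges in distribution to the law with density proportional to $\big(\Ai(x)/(x-a_1)\big)^2$, $x \in \R$.
\end{thm}

The radius $\sqrt d/\pi$ is familiar from the sign uncertainty principle of \citet{BourgainETAL2010} and from the sphere packing bound of \citet{CohnElkies2003}. It was predicted in that context by \citet{AfkhamiJeddiETAL2020} and established, to first order, by \citet[Chapter 1]{OpenAI2026}; see also \citet{Edwin2026}. This is the closest earlier work. We take two ideas from \citet{OpenAI2026}: to bound the Mellin transform in a strip by its boundary values, and to construct Fourier eigenfunctions by modifying the Mellin transform of the Gaussian and reading off signs at a saddle point. The sign uncertainty principle prescribes signs only outside a ball, while we need positivity everywhere and control of a moment. We therefore give all arguments in full.

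What is added here is the analysis on the scale $d^{-2/3}$. In Section~\ref{sec:mellin} we obtain an explicit majorant for the Mellin transforms of all balanced densities. On that scale it turns the problem into an extremal problem on the real line, which we solve in Section~\ref{sec:airy} by a quadrature formula at the zeros of $\Ai$. This is an Airy analogue of the quadrature at Bessel zeros of \citet{FrappierOlivier1993}, whose use for Fourier extremal problems is explained in \citet{Cohn2002}. Near-extremal functions on the line are squares, that is, their Fourier transforms are self-convolutions, as in the minimal variance problem of \citet{Bohman1960}. In Section~\ref{sec:asymp} we lift these squares to $\R^d$.

\section{Mellin transforms of positive definite densities}\label{sec:mellin}

Let $\gamma(s) = \pi^{-s/2}\Gamma(s/2)$. For $f \in \mathcal{P}_d$ the \emph{Mellin transform}
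\[
M_f(s) = \int_{\R^d} f(x)|x|^{s-d}dx
\]
is continuous for $0 < \re s \le d$ and holomorphic in the interior of this strip. If we insert $\gamma(d-s)|x|^{s-d} = \int_0^\infty e^{-\pi y|x|^2}y^{(d-s)/2-1}dy$ and apply Parseval's formula to the Gaussians, we obtain the classical identity
\begin{equation}\label{eq:fe}
\frac{M_f(s)}{\gamma(s)} = \frac{M_{\hat f}(d-s)}{\gamma(d-s)}, \quad \text{for $0 < \re s < d$.}
\end{equation}

We look for a solution of this functional equation that has modulus one on the line $\re s = d$. For $u > 0$ let
\[
k(u) = \frac{e^{-du}}{u(1-e^{-2u})}, \qquad w(u) = \Big(1+\tanh\frac{du}{2}\Big)k(u) = \frac{2}{(e^{du}+1)\,u\,(1-e^{-2u})}.
\]
Since $1/(2u) \le 1/(1-e^{-2u}) \le 1 + 1/(2u)$, we have
\begin{equation}\label{eq:w}
\frac{e^{-du}}{2u^2} \le w(u) \le \frac{(1+2u)e^{-du}}{u^2}.
\end{equation}
Integrals with respect to $u$ are always over $(0,\infty)$. We often need
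\begin{equation}\label{eq:frullani}
\int (1-\cos tu)\frac{e^{-yu}}{u}du = \frac12\log\Big(1+\frac{t^2}{y^2}\Big), \quad \text{for $y > 0$, $t \in \R$.}
\end{equation}
The integral representation of the digamma function $\psi$ \citepalias[\S5.9(ii)]{dlmf} gives, for $\re z > -d$,
\begin{equation}\label{eq:malm}
\log\frac{\gamma(d+z)}{\gamma(d)} = \frac{\psi(d/2)-\log\pi}{2}\,z + \int (e^{-zu}-1+zu)k(u)du.
\end{equation}
For $-d < \re s < 2d$ we define
\[
G(s) = \exp\left(-\int\Big(\frac{\cosh((s-d/2)u)}{\cosh(du/2)} - 1\Big)k(u)du\right), \qquad \Theta(s) = \frac{\gamma(s)G(s)}{\gamma(d)}.
\]
The function $G$ is holomorphic and has no zeros, and $G(s) = G(d-s)$. Finally, let
\[
\beta_d = \int u\tanh\Big(\frac{du}{2}\Big)k(u)du, \qquad \mu = \mu_d = \frac{\psi(d/2)-\log\pi}{2} - \beta_d.
\]

\begin{prop}\label{prop:theta}
For $|\re z| < d$ we have $\Theta(d+z) = e^{S(z)}$, where
\begin{equation}\label{eq:S}
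S(z) = \mu z - \int(\sinh zu - zu)w(u)du.
\end{equation}
Furthermore,
\begin{equation}\label{eq:mu}
0 \le \beta_d - \frac12\log\frac{\pi}{2} \le \frac{1}{2d}, \qquad 0 \le \log\frac{\sqrt d}{\pi} - \mu_d \le \frac{3}{2d},
\end{equation}
and the functions
\begin{equation}\label{eq:T}
T_d(\zeta) = S(-\tau\zeta) + \mu\tau\zeta = \int(\sinh\tau\zeta u - \tau\zeta u)w(u)du, \quad |\re\zeta| < d/\tau,
\end{equation}
converge to $\zeta^3/12$ locally uniformly in $\mathbb{C}$ as $d \to \infty$.
\end{prop}
\begin{proof}
At $s = d+z$ the quotient in the definition of $G$ equals $\cosh zu + \tanh(du/2)\sinh zu$. Together with \eqref{eq:malm} this gives \eqref{eq:S}. By Frullani's integral and Wallis' product,
\[
\int \tanh\Big(\frac u2\Big)\frac{e^{-u}}{u}du = \sum_{n=1}^\infty(-1)^{n-1}\log\frac{n+1}{n} = \log\frac\pi2.
\]
The bounds on $1/(1-e^{-2u})$ and $\tanh y \le y$ now yield the first part of \eqref{eq:mu}. The second part follows from $\log y - 1/y \le \psi(y) \le \log y$. Lastly,
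\[
\int u^3w(u)du \sim \int\frac{u\,du}{e^{du}+1} = \frac{\pi^2}{12d^2} = \frac{1}{2\tau^3}.
\]
Hence the cubic term of the hyperbolic sine in \eqref{eq:T} contributes $(1+o(1))\zeta^3/12$. By \eqref{eq:w}, the remaining terms contribute $O(\tau^5/d^4) = o(1)$ for bounded $\zeta$.
\end{proof}

For real $a$ with $|a| < d$ and $t \in \R$, equation \eqref{eq:S} shows that
\begin{equation}\label{eq:modulus}
|\Theta(d+a+it)| = \Theta(d+a)\exp\left(\int\sinh(au)(1-\cos tu)w(u)du\right).
\end{equation}
In particular $|\Theta(d+it)| = 1$.

\begin{prop}\label{prop:major}
If $f \in \mathcal{P}_d$ is balanced, then $|M_f(s)| \le |\Theta(s)|$ for $0 < \re s \le d$.
\end{prop}
\begin{proof}
Let $H_f = M_f/\Theta$. On the line $\re s = d$ we have $|H_f| \le 1$, because $f$ is a probability density. The same is true for $H_{\hat f}$. By \eqref{eq:fe} and the symmetry of $G$ we have $H_f(s) = H_{\hat f}(d-s)$. Thus $H_f$ extends continuously to the closed strip $0 \le \re s \le d$, and $|H_f| \le 1$ on both boundary lines. For $d/2 \le \re s \le d$ the functions $M_f$ and $M_{\hat f}$ are bounded, and \eqref{eq:modulus} gives $|\Theta(s)|^{-1} \le \exp(C(1+|\im s|^2))$. The Phragm\'en--Lindel\"of theorem for a strip therefore shows that $|H_f| \le 1$ throughout.
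\end{proof}

\begin{cor}\label{cor:alld}
For every $d \ge 1$ we have $\Lambda_d \ge 4\pi^2e^{4\mu_d} \ge 4\pi^{-2}d^2e^{-6/d}$.
\end{cor}
\begin{proof}
Let $f$ be balanced and $0 < a < d$. By Jensen's inequality and Proposition~\ref{prop:major}, we have $m(f)^{-a/2} \le M_f(d-a) \le e^{S(-a)}$. Letting $a \to 0$ gives $m(f) \ge e^{2\mu}$. We apply this to $f$ and $\hat f$, and use \eqref{eq:lambda} and \eqref{eq:mu}.
\end{proof}

\section{An extremal problem for the Airy function}\label{sec:airy}

Propositions~\ref{prop:theta} and \ref{prop:major} lead us to consider real random variables $W$ with $\E e^{cW} < \infty$ for all $c > 0$ and
\begin{equation}\label{eq:class}
|\E e^{\zeta W}| \le |e^{\zeta^3/12}|, \quad \text{for all $\zeta$ with $\re\zeta > 0$.}
\end{equation}
For real $\zeta$ this only implies $\E W \le 0$. The complex values give more.

\begin{thm}\label{thm:airy}
If $W$ satisfies \eqref{eq:class}, then $\E W \le a_1$. If equality holds, then $W$ has a density proportional to $(\Ai(x)/(x-a_1))^2$.
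\end{thm}

For $x$ in the closed upper half-plane we use principal branches and write
\[
E(x) = \big|\exp(-\tfrac43x^{3/2})\big|, \qquad K(x) = 1 + i\frac{\Bi(x)}{\Ai(x)} = 2e^{i\pi/3}\frac{\Ai(e^{-2\pi i/3}x)}{\Ai(x)};
\]
see \citetalias[9.2.11]{dlmf} for the last equality. On the real axis $\re K = 1$. Since the Wronskian of $\Ai$ and $\Bi$ is $1/\pi$, the residue of $K$ at $a_n$ is $-i/(\pi\Ai'(a_n)^2)$. We define radii $R_n$ by $\frac23R_n^{3/2} = \pi(n+\frac14)$.

\begin{lem}\label{lem:K}
Let $|x|$ be large, and suppose that $0 \le \arg x \le 2\pi/3$, or that $0 \le \arg x \le \pi$ and $|x| = R_n$ for some $n$. Then, with absolute constants $c, C > 0$,
\[
|\Ai(x)|^2 \ge c|x|^{-1/2}E(x), \qquad |K(x)| \le C/E(x).
\]
\end{lem}
\begin{proof}
For $|\arg x| \le 2\pi/3$ we have $\Ai(x) \sim (4\pi)^{-1/2}x^{-1/4}\exp(-\frac23x^{3/2})$ \citepalias[9.7.5]{dlmf}. This gives the first bound in that sector. For $2\pi/3 \le \arg x \le \pi$ and $\xi = \frac23(-x)^{3/2}$ we have
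\[
\Ai(x) = \pi^{-1/2}(-x)^{-1/4}\big(\cos(\xi-\pi/4) + O(e^{|\im\xi|}/|\xi|)\big)
\]
\citepalias[9.7.9]{dlmf}, and $e^{2|\im\xi|} = E(x)$. If $|x| = R_n$, then $\xi - \pi/4$ stays away from the zeros of the cosine, so that $|\cos(\xi-\pi/4)| \ge ce^{|\im\xi|}$. The first bound follows. The first asymptotic formula applies to $e^{-2\pi i/3}x$ for all $0 \le \arg x \le \pi$. It gives $|\Ai(e^{-2\pi i/3}x)|^2 \le C|x|^{-1/2}/E(x)$, and hence the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:airy}]
We may assume that $\E W > -\infty$. For $\varepsilon \ge 0$ let $W_\varepsilon = W - \varepsilon V$, where $V$ is independent of $W$ and has the gamma distribution with shape $6$ and scale $1$. For $\zeta = c+it$ the right hand side of \eqref{eq:class} equals $\exp(c^3/12 - ct^2/4)$. Hence $W_\varepsilon$ has the density
\begin{equation}\label{eq:rhoeps}
\rho_\varepsilon(x) = \frac{1}{2\pi i}\int_{\re\zeta = c}\frac{\E e^{\zeta W}}{(1+\varepsilon\zeta)^6}e^{-\zeta x}d\zeta,
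\end{equation}
which is an entire function of $x$ and does not depend on $c > 0$. Moreover $\rho_\varepsilon \to \rho_0$ pointwise as $\varepsilon \to 0$.

Let $x = (\alpha+i\beta)^2$ with $\alpha,\beta \ge 0$ and $R = |x| \ge 1$. We claim that
\begin{equation}\label{eq:rhobound}
|\rho_\varepsilon(x)| \le CR^{1/2}(1+\varepsilon\alpha)^{-6}E(x).
\end{equation}
If $\alpha \ge 1/R$, we take $c = 2\alpha$ in \eqref{eq:rhoeps}. Then
\[
\re(\zeta^3/12 - \zeta x) = \log E(x) - \frac\alpha2(t-2\beta)^2,
\]
and \eqref{eq:rhobound} follows by integration. If $\alpha < 1/R$, we take $c = 2/R$. Then $\im x \le 2R^{-1/2}$, so that
\[
\re(\zeta^3/12-\zeta x) = \frac{c^3}{12} - c\re x + \frac{(\im x)^2}{c} - \frac c4(t-t_0)^2 \le 5 - \frac c4(t-t_0)^2
\]
with $t_0 = 2\im x/c$. As $E(x) \ge e^{-4/3}$ in this case, we obtain \eqref{eq:rhobound} again.

Now fix $\varepsilon > 0$. For small $\delta > 0$ let $q_\delta(x) = (a_1-x)/(1+\delta^2x^2)^2$. We integrate $\rho_\varepsilon q_\delta K$ over the boundary of the upper half-disc of radius $R_n$, passing above the zeros of $\Ai$ along small semicircles. By \eqref{eq:rhobound} and Lemma~\ref{lem:K}, the large semicircle contributes $O(R_n^{-3/2})$. The only enclosed pole is $i/\delta$. The circle $|x - i/\delta| = 1/(2\delta)$ lies in the sector $\pi/3 \le \arg x \le 2\pi/3$, and on it we have $q_\delta = O(1/\delta)$ and $\rho_\varepsilon K = O_\varepsilon(\delta^{5/2})$. So the residue at $i/\delta$ is $O_\varepsilon(\delta^{1/2})$. Taking real parts and letting $n \to \infty$ gives
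\[
\int_\R\rho_\varepsilon(x)q_\delta(x)dx = \sum_{n=1}^\infty\frac{\rho_\varepsilon(a_n)q_\delta(a_n)}{\Ai'(a_n)^2} + O_\varepsilon(\delta^{1/2}).
\]
All terms of the sum are nonnegative. We let $\delta \to 0$, using dominated convergence on the left and monotone convergence on the right. Then we let $\varepsilon \to 0$ and apply Fatou's lemma. The result is
\begin{equation}\label{eq:quad}
a_1 - \E W \ge \sum_{n=2}^\infty\frac{(a_1-a_n)\rho_0(a_n)}{\Ai'(a_n)^2} \ge 0.
\end{equation}

Suppose that $\E W = a_1$. By \eqref{eq:quad}, the nonnegative function $\rho_0$ has a zero of order at least two at each $a_n$ with $n \ge 2$. Hence $P(x) = \rho_0(x)(x-a_1)^2/\Ai(x)^2$ is entire and real on $\R$. By \eqref{eq:rhobound} and Lemma~\ref{lem:K} it is $O(R_n^3)$ on the circles $|x| = R_n$, so it is a polynomial. If $P$ were not constant, then the asymptotic form of $\Ai$ on the negative axis would give $\int|x|\rho_0(x)dx = \infty$. Thus $P$ is constant.
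\end{proof}

The bound in Theorem~\ref{thm:airy} is approached by squares. The next proposition provides these in the form needed for the construction in $\R^d$. Let $Z$ be a positive random variable with density
\[
j(y) = \int_0^1 2\theta^2e^{-\theta y}d\theta, \quad y \ge 0.
\]
Then $\E Z = 2$, the ratio $j(y)/(1+y)^{-3}$ is bounded above and away from zero, and $Z$ has the Laplace transform $J(\zeta) = \int_0^1 2\theta^2(\theta+\zeta)^{-1}d\theta$.

\begin{prop}\label{prop:square}
For every $\varepsilon > 0$ there is a real entire function $g$, whose restriction to $\R$ is a Schwartz function with $\int g^2 = 1$, such that
\[
h_0(\zeta) = e^{-\zeta^3/12}\int_\R e^{\zeta x}g(x)^2dx \quad\text{and}\quad h(\zeta) = h_0(\zeta)J(\varepsilon\zeta)
\]
are continuous for $\re\zeta \ge 0$, are holomorphic for $\re\zeta > 0$, and have the following properties.
\begin{enumerate}
\item[(a)] The function $h_0$ and each of its derivatives are $O((1+|\zeta|)^{-N})$ on $\re\zeta \ge 0$, for every $N$.
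\item[(b)] We have $h(0) = 1$, and the right derivative satisfies $h'(0) \ge a_1 - 3\varepsilon$.
\item[(c)] There is a constant $C$ such that $h(P) > 0$ and $|h(P+it)| \le Ch(P)$ for all $P \ge 0$ and $t \in \R$.
\item[(d)] The ratio $h(P+z)/h(P)$ tends to $1$ as $P \to \infty$, locally uniformly in $z \in \mathbb{C}$. It also tends to $1$ as $z \to 0$ with $\re(P+z) \ge 0$, uniformly in $P \ge 0$.
\end{enumerate}
\end{prop}
\begin{proof}
The function $y \mapsto \Ai(y+a_1)$ is positive on $(0,\infty)$, vanishes at $0$, and solves $-\chi'' + y\chi = |a_1|\chi$. Cutting it off smoothly near $0$ and $\infty$, we obtain a nonnegative $\chi \in C_c^\infty(\R)$ with support in $[0,\infty)$ and
\[
\int\chi^2 = 1, \qquad \int\big(\chi'(y)^2 + y\chi(y)^2\big)dy \le |a_1| + \varepsilon.
\]
A translation to the left decreases the second integral, so we may assume that $0$ belongs to the support of $\chi$. Let
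\[
g(x) = \int\Ai(x+y)\chi(y)dy.
\]
The Fourier transform of $\Ai$ is $e^{it^3/3}$, up to the normalisation of the variable $t$. Hence $g$ is a Schwartz function and the map $\chi \mapsto g$ is an $L^2$-isometry. By Airy's equation it sends $\chi'' - y\chi$ to $xg(x)$. Therefore $\int g^2 = 1$ and $\int xg(x)^2dx \ge a_1 - \varepsilon$, which gives (b).

For $\re\zeta > 0$ we have
\[
\int_\R e^{\zeta x}\Ai(x+y)\Ai(x+y')dx = \frac{1}{\sqrt{4\pi\zeta}}\exp\Big(\frac{\zeta^3}{12} - \frac{\zeta(y+y')}{2} - \frac{(y-y')^2}{4\zeta}\Big);
\]
see \citet[Lemma 2.6]{Okounkov2002}. With $L(z) = \int e^{-zy}\chi(y)dy$ it follows that
\begin{align}
h_0(\zeta) &= \frac{1}{\sqrt{4\pi\zeta}}\iint\chi(y)\chi(y')\exp\Big(-\frac{\zeta(y+y')}{2} - \frac{(y-y')^2}{4\zeta}\Big)dy\,dy'\label{eq:h1}\\
&= \frac{1}{2\pi}\int_\R L(\zeta/2+it)L(\zeta/2-it)e^{-\zeta t^2}dt.\label{eq:h2}
\end{align}
The function $L$ and its derivatives decrease faster than any power in the closed right half-plane. Since $|\zeta/2+it| + |\zeta/2-it| \ge \max(|\zeta|,2|t|)$, formula \eqref{eq:h2} implies (a).

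By \eqref{eq:h1} we have $h_0(P) > 0$ for $P > 0$. Let $\nu_P$ be the probability measure with density proportional to $\chi(y)\chi(y')e^{-P(y+y')/2}$. Then
\[
h_0(P+z) = \frac{L(P/2)^2}{\sqrt{4\pi(P+z)}}\int\exp\Big(-\frac{z(y+y')}{2} - \frac{(y-y')^2}{4(P+z)}\Big)d\nu_P.
\]
The measures $\nu_P$ are carried by a fixed compact set. They converge to the point mass at the origin as $P \to \infty$, because $0$ is the left endpoint of the support of $\chi$. This gives the first part of (d) for $h_0$. The last integral has modulus at most one for $z = it$, and it is bounded away from zero for $z = 0$ and $P \ge 1$. This gives (c) for $h_0$ and $P \ge 1$; for $P \le 1$ we use (a). The factor $J$ satisfies $|J(P+it)| \le J(P)$ and $J(\zeta) \sim 2/(3\zeta)$ as $|\zeta| \to \infty$. Thus (c) and the first part of (d) hold for $h$. The second part of (d) follows from the first for large $P$, and from continuity for bounded $P$.
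\end{proof}

\section{Asymptotics of the uncertainty constant}\label{sec:asymp}

For a balanced density $f \in \mathcal{P}_d$ we define the \emph{excess}
\[
e(f) = \tau_d\big(\tfrac12\log m(f) - \mu_d\big),
\]
so that by \eqref{eq:lambda}
\begin{equation}\label{eq:excess}
\lambda(f) = 4\pi^2\exp\Big(4\mu_d + \frac{2e(f) + 2e(\hat f)}{\tau_d}\Big).
\end{equation}

\subsection{The lower bound}\label{sec:lower}

\begin{prop}\label{prop:lower}
Let $f_d \in \mathcal{P}_d$ be balanced. Then $\liminf_{d\to\infty}e(f_d) \ge |a_1|$. If $e(f_d) \to |a_1|$ and $X_d$ has density $f_d$, then $W_d = \tau_d(\mu_d - \log|X_d|)$ converges in distribution to the law in Theorem~\ref{thm:profile}.
\end{prop}
\begin{proof}
Consider a subsequence along which $e(f_d)$ converges to some $e < \infty$. By Jensen's inequality, $\E W_d \ge -e(f_d)$. By Proposition~\ref{prop:major},
\[
|\E e^{\zeta W_d}| = |e^{\mu\tau\zeta}M_{f_d}(d-\tau\zeta)| \le |e^{T_d(\zeta)}|, \quad\text{for $0 < \re\zeta < d/\tau$.}
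\]
In view of Proposition~\ref{prop:theta}, the sequence $\E e^{cW_d}$ is eventually bounded for each $c > 0$. So the positive parts of the $W_d$ are uniformly integrable, the negative parts have bounded means, and the $W_d$ are tight. Let $W$ be the limit in distribution of a further subsequence. Then $\E e^{\zeta W_d} \to \E e^{\zeta W}$ for $\re\zeta > 0$, so $W$ satisfies \eqref{eq:class}. Fatou's lemma for the negative parts and Theorem~\ref{thm:airy} give
\[
-e \le \limsup \E W_d \le \E W \le a_1.
\]
This is the first claim. If $e = |a_1|$, then every limit $W$ has mean $a_1$, and Theorem~\ref{thm:airy} identifies its law.
\end{proof}

\subsection{Optimality of the lower bound}\label{sec:upper}

Fix $\varepsilon > 0$, and let $g$, $h_0$ and $h$ be as in Proposition~\ref{prop:square}. Constants may depend on these choices. Let $d \ge 6$ and $\eta = 4/\tau$, and let $\omega_d$ be the surface area of the unit sphere in $\R^d$. For $-1 \le \re s \le d+4$ we define
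\[
F(s) = \Theta(s)\,\frac{h\big((d-s)/\tau+\eta\big)\,h\big(s/\tau+\eta\big)}{h(d/\tau+\eta)},
\]
and for $0 < \sigma \le d+4$ and $r > 0$ we put
\begin{equation}\label{eq:f}
\varphi_d(r) = \frac{1}{2\pi i\,\omega_d}\int_{\re s = \sigma}F(s)r^{-s}ds.
\end{equation}
We first show that $\varphi_d(|x|)$ is its own Fourier transform and has the right second moment. Three further lemmas then show that $\varphi_d$ is positive: from the shell outwards, near the origin, and in between.

\begin{lem}\label{lem:selfdual}
The function $\varphi_d$ is real, does not depend on $\sigma$, and extends continuously to $r = 0$. The function $f(x) = \varphi_d(|x|)$ is integrable on $\R^d$, satisfies $\hat f = f$ and $\int f > 0$, and as $d \to \infty$,
\[
\frac{\int|x|^2f(x)dx}{\int f(x)dx} \le \exp\Big(2\mu + \frac{2(|a_1| + 3\varepsilon + o(1))}{\tau}\Big).
\]
\end{lem}
\begin{proof}
Let $0 \le a \le 4$. We insert $\sinh au \le 4ue^{4u}$ and \eqref{eq:w} into \eqref{eq:modulus}. By \eqref{eq:frullani} and $S(a) \le \mu a$ we obtain
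\begin{equation}\label{eq:growth}
|\Theta(d+a+it)| \le Ce^{\mu a}\Big(1+\frac{t^2}{(d-4)^2}\Big)^2
\end{equation}
with an absolute constant $C$. For $0 < \sigma \le d$ we have $|\Theta(\sigma+it)| \le \Theta(\sigma)$ by \eqref{eq:modulus}. For $|\re s| \le 1$ we use $\Theta(s) = \Theta(d-s)\gamma(s)/\gamma(d-s)$ and Stirling's formula. Thus, for fixed $d$, the function $\Theta$ grows at most polynomially in the strip $-1 \le \re s \le d+4$. By property (a), $F$ decreases faster than any power of $|\im s|$, and its only singularity is a simple pole at $s=0$. We may therefore shift the line in \eqref{eq:f}. The lines $\re s = -1$ and $\re s = d+4$ show that $\varphi_d(r) = \varphi_d(0) + O(r)$ and $\varphi_d(r) = O(r^{-d-4})$. The function is real because $F(\bar s) = \overline{F(s)}$. By Mellin inversion, $\int f(x)|x|^{s-d}dx = F(s)$ for $0 < \re s < d+4$.

For $y > 0$ we have
\[
I(y) = \int_{\R^d}f(x)e^{-\pi y|x|^2}dx = \frac{1}{4\pi i}\int_{\re s = d/2}F(s)\gamma(d-s)y^{-(d-s)/2}ds.
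\]
The product $F(s)\gamma(d-s)$ is invariant under $s \mapsto d-s$, so $I(y) = y^{-d/2}I(1/y)$. The right hand side equals $\int\hat f(x)e^{-\pi y|x|^2}dx$. Since $f$ and $\hat f$ are bounded, continuous and radial, the uniqueness theorem for Laplace transforms gives $\hat f = f$.

Let $B_d(\zeta) = h(d/\tau+\eta-\zeta)/h(d/\tau+\eta)$. By (d), $B_d \to 1$ locally uniformly, and $B_d(0) = 1$. Hence $B_d(-2/\tau) = 1 + o(1/\tau)$. We have $\int f = F(d) = h(\eta) > 0$ and
\[
\frac{F(d+2)}{F(d)} = \Theta(d+2)\,\frac{h(2/\tau)}{h(4/\tau)}\,B_d(-2/\tau).
\]
The last claim now follows from $\Theta(d+2) \le e^{2\mu}$ and (b).
\end{proof}

\begin{lem}\label{lem:outer}
Let $x_0 \in \R$. For all sufficiently large $d$ we have $\varphi_d(r) > 0$ whenever $\tau(\mu - \log r) \le x_0$.
\end{lem}
\begin{proof}
Put $\rho_d(x) = \omega_dr^d\varphi_d(r)/\tau$, where $r = e^{\mu-x/\tau}$. We take $\sigma = d+4$ in \eqref{eq:f} and substitute $s = d-\tau\zeta$ with $\zeta = -\eta+it$. This gives
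\begin{equation}\label{eq:conv}
e^{-\eta x}\rho_d(x) = \frac{1}{2\pi}\int_\R e^{-itx}Q_d(t)J(i\varepsilon t)dt = \E\,q_d(x+\varepsilon Z),
\end{equation}
where
\[
Q_d(t) = e^{T_d(-\eta+it)}B_d(-\eta+it)h_0(it), \qquad q_d(x) = \frac{1}{2\pi}\int_\R e^{-itx}Q_d(t)dt.
\]
By Proposition~\ref{prop:theta} and (d), the function $Q_d$ and its derivatives converge pointwise to $e^{(it)^3/12}h_0(it) = \int e^{itx}g(x)^2dx$ and its derivatives.

The first three derivatives, and $Q_d$ itself, are dominated for large $d$. Indeed, \eqref{eq:growth} gives $|e^{T_d(-\eta+it)}| \le C(1+|t|)^4$. For $|\re\zeta| \le \eta$, by \eqref{eq:w},
\[
|T_d'''(\zeta)| \le \tau^3\int u^3e^{4u}w(u)du \le C.
\]
As $T_d'(0) = T_d''(0) = 0$, the functions $T_d'$ and $T_d''$ are $O(1+|\zeta|^2)$ in this strip. By (c) and (d), $B_d$ is uniformly bounded for $|\re\zeta| \le 1$, and Cauchy's estimates bound its derivatives for $|\re\zeta| \le 1/2$. Property (a) now provides an integrable majorant. We conclude that
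\[
\sup_{x\in\R}(1+|x|)^3|q_d(x) - g(x)^2| \to 0.
\]
Since $j(y) = O((1+y)^{-3})$, it follows from \eqref{eq:conv} that
\begin{equation}\label{eq:weighted}
\sup_{x\in\R}(1+|x|)^3\big|e^{-\eta x}\rho_d(x) - \E\,g(x+\varepsilon Z)^2\big| \to 0.
\end{equation}
The entire function $g$ does not vanish identically on $[x_0,x_0+1]$. So there is $c > 0$ such that, for all $x \le x_0$,
\[
\E\,g(x+\varepsilon Z)^2 \ge \frac1\varepsilon\int_{x_0}^{x_0+1}g(y)^2\,j\Big(\frac{y-x}{\varepsilon}\Big)dy \ge c(1+|x|)^{-3}.
\]
Together with \eqref{eq:weighted} this proves the lemma.
\end{proof}

\begin{lem}\label{lem:origin}
We have $\varphi_d(0) > 0$, and $\varphi_d(r)/\varphi_d(0) \to e^{-2r^2}$ uniformly for $r$ in bounded subsets of $[0,\infty)$.
\end{lem}
\begin{proof}
The residue of $\gamma$ at $0$ is $2$, and $G(0) = 1$. Shifting the line in \eqref{eq:f} gives $\varphi_d(0) = 2h(\eta)/(\omega_d\gamma(d)) > 0$ and
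\begin{equation}\label{eq:origin}
\frac{\varphi_d(r)}{\varphi_d(0)} = 1 + \frac{1}{4\pi i}\int_{\re s = -1}\gamma(s)G(s)B_d(s/\tau)\frac{h(s/\tau+\eta)}{h(\eta)}r^{-s}ds.
\end{equation}
By (c) and (d), the two factors that involve $h$ are uniformly bounded on this line and tend to $1$ pointwise. By \eqref{eq:mu}, for fixed $s$,
\[
\log G(s) = -\int\Big(\cosh su - 1 - \tanh\Big(\frac{du}{2}\Big)\sinh su\Big)k(u)du \to \frac s2\log\frac\pi2.
\]
To find a majorant, we note that $|\gamma(-1+it)| \le 2\pi|\gamma(1+it)|$. We apply \eqref{eq:malm} with $d=1$ to the latter, and use $\cosh((d/2+1)u) \le e^u\cosh(du/2)$ in the definition of $G$. This yields
\[
|\gamma(-1+it)G(-1+it)| \le CG(-1)\exp\left(-\int(1-\cos tu)\frac{e^{-u}-e^{-(d-1)u}}{u(1-e^{-2u})}du\right).
\]
For $d \ge 6$ the quotient is at least $(e^{-u}+e^{-3u})/u$. By \eqref{eq:frullani}, the right hand side is then $O(1/(1+t^2))$, uniformly in $d$. Since $|r^{-s}| = r$ on the line, the right hand side of \eqref{eq:origin} converges, uniformly for bounded $r$, to
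\[
1 + \frac{1}{4\pi i}\int_{\re s = -1}\Gamma(s/2)(2r^2)^{-s/2}ds = e^{-2r^2}. \qedhere
\]
\end{proof}

\begin{lem}\label{lem:saddle}
Suppose that $r_d \to \infty$ and $\tau(\mu - \log r_d) \to \infty$ along a sequence of dimensions. Then $\varphi_d(r_d) > 0$ for all sufficiently large $d$ in this sequence.
\end{lem}
\begin{proof}
By \eqref{eq:S} and \eqref{eq:w}, the derivative $S'(-a) = \mu - \int(\cosh au - 1)uw(u)du$ decreases from $\mu$ to $-\infty$ as $a$ runs through $[0,d)$. Let $a = a(d)$ solve $S'(-a) = \log r_d$, and put $\sigma = d-a$ and $\ell = \min(a,\sigma)$. We have $T_d'(a/\tau) = \tau(\mu - \log r_d) \to \infty$, so Proposition~\ref{prop:theta} implies $a/\tau \to \infty$. The definition of $G$ gives $|G'/G| \le \beta_d$ on $[0,d]$. Hence
\[
\log r_d = \frac{\Theta'(\sigma)}{\Theta(\sigma)} \le \frac{\psi(\sigma/2)}{2} + C,
\]
and so $\sigma \to \infty$. In particular $\ell \to \infty$.

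By \eqref{eq:f}, the number $\varphi_d(r_d)$ is a positive multiple of
\begin{equation}\label{eq:saddle}
\int_\R e^{-\Psi(t)}\,\frac{h(a/\tau+\eta-it/\tau)}{h(a/\tau+\eta)}\,\frac{h(\sigma/\tau+\eta+it/\tau)}{h(\sigma/\tau+\eta)}\,dt,
\end{equation}
where
\begin{align*}
\Psi(t) &= S(-a) + itS'(-a) - S(-a+it)\\
&= \int\big(\sinh(au)(1-\cos tu) + i\cosh(au)(\sin tu - tu)\big)w(u)du.
\end{align*}
Taylor's formula gives $|\Psi(t) - vt^2/2| \le v_3|t|^3$, with
\[
v = \int u^2\sinh(au)w(u)du, \qquad v_3 = \int u^3\cosh(au)w(u)du.
\]
For $\sigma \ge 1$ we obtain from \eqref{eq:w} that
\[
\frac{a}{2\sigma(d+a)} \le v \le \frac{5a}{\sigma(d+a)}, \qquad v_3 \le \frac{5}{\sigma^2}.
\]
Thus $v$ is of the exact order $\ell/\sigma^2$, and therefore
\[
\frac{v_3}{v^{3/2}} \le \frac{C\sigma}{\ell^{3/2}}, \qquad \frac{1}{\tau\sqrt v} \le \frac{C\sigma}{\tau\sqrt\ell}.
\]
If $\ell = \sigma$, these bounds are $O(\sigma^{-1/2})$ and $O(d^{-1/6})$. If $\ell = a$, they are $O((\tau/a)^{3/2})$ and $O((\tau/a)^{1/2})$. So both tend to zero. We substitute $t = y/\sqrt v$ in \eqref{eq:saddle}. By the second part of (d), the integrand then converges pointwise to $e^{-y^2/2}$.

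The two quotients in \eqref{eq:saddle} are bounded by (c). Since $\sinh(au)e^{-du}/u = \frac12\int_\sigma^{d+a}e^{-bu}db$, we deduce from \eqref{eq:w} and \eqref{eq:frullani} that
\[
\re\Psi(t) \ge \frac18\int_\sigma^{d+a}\log\Big(1+\frac{t^2}{b^2}\Big)db \ge \frac\ell8\log\Big(1+\frac{t^2}{4\sigma^2}\Big) \ge \frac\ell8\log\Big(1+\frac{cy^2}{\ell}\Big).
\]
For $\ell \ge 8$ this is at least $\log(1+cy^2/8)$. By dominated convergence, $\sqrt v$ times the real number \eqref{eq:saddle} tends to $\sqrt{2\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bound for all $d$ is Corollary~\ref{cor:alld}. We claim that $\varphi_d > 0$ on $[0,\infty)$ for all sufficiently large $d$. Otherwise $\varphi_d(r_d) \le 0$ along a sequence of dimensions. Lemma~\ref{lem:origin} forces $r_d \to \infty$, and Lemma~\ref{lem:outer} forces $\tau(\mu - \log r_d) \to \infty$. This contradicts Lemma~\ref{lem:saddle}.

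Hence, for large $d$, the function $f_d(x) = \varphi_d(|x|)/F(d)$ is a strictly positive radial probability density with $\hat f_d = f_d$. In particular, it is a balanced member of $\mathcal{P}_d$. By Lemma~\ref{lem:selfdual} we have $e(f_d) \le |a_1| + 3\varepsilon + o(1)$. Since $\varepsilon$ is arbitrary, a diagonal argument gives densities of this kind with $\limsup e(f_d) \le |a_1|$. On the other hand, Proposition~\ref{prop:lower} applies to every sequence of balanced densities and to their Fourier transforms. By \eqref{eq:excess} we conclude that
\begin{equation}\label{eq:final}
\Lambda_d = 4\pi^2\exp\Big(4\mu_d + \frac{4|a_1| + o(1)}{\tau_d}\Big).
\end{equation}
The theorem follows from \eqref{eq:mu} and the definition of $\tau_d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
By \eqref{eq:excess} and \eqref{eq:final}, the hypothesis means that $e(f_d) + e(\hat f_d) \to 2|a_1|$. By Proposition~\ref{prop:lower}, each summand has lower limit at least $|a_1|$. Hence $e(f_d) \to |a_1|$, and the second part of that proposition applies. By \eqref{eq:mu} we may replace $\mu_d$ by $\log(\sqrt d/\pi)$.
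\end{proof}

\begin{rem}
Let $X$ and $Y$ have densities $f \in \mathcal{P}_d$ and $f^*$, and let
\[
\lambda'(f) = \sup_{|\theta| = 1}\operatorname{Var}\langle\theta,X\rangle\operatorname{Var}\langle\theta,Y\rangle.
\]
Then the infimum of $\lambda'$ over $\mathcal{P}_d$ equals $\Lambda_d/d^2$, so it tends to $4/\pi^2$ at the rate given by Theorem~\ref{thm:main}. Indeed, suppose that $\lambda'(f) < \infty$, and let $v_i$ and $v_i^*$ be the variances of the coordinates of $X$ and $Y$. Multiplying the $i$th coordinate of $X$ by $(v_i^*/v_i)^{1/4}$ gives a density in $\mathcal{P}_d$ with $\lambda = (\sum_i(v_iv_i^*)^{1/2})^2 \le d^2\lambda'(f)$. Conversely, averaging over rotations preserves $\lambda$, and $\lambda' = \lambda/d^2$ for radial densities.
\end{rem}

\end{document}
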